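\documentclass[aps,pra,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Equation of motion and critical magnetization for polar core vortices in a disc-trapped spin-1 condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the motion of polar core vortices on a disc from the spin-1 Gross-Pitaevskii equation, at any axial magnetization in the easy-plane phase. The derivation is rigorous in the limit of small spin healing length, for vortices released from rest inside a no-flux wall. One equation, with no adjustable parameter, covers the crossover from inertial to scalar-like dynamics. At fixed nonzero magnetization the vortices follow the paths of scalar vortices, faster by the factor $(p^2+q^2)/2pq$, where $p$ and $q$ are the linear and quadratic Zeeman energies. For a single vortex or a symmetric same-sign pair we find a sharp critical magnetization. Below it the vortices travel to the wall, and above it they are confined for all time.
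\end{abstract}
\maketitle

\section{Introduction}
Spinor Bose-Einstein condensates combine superfluidity with magnetic order, and support defects that have no scalar counterpart \cite{kawaguchi}. Optical box traps allow such defects to be followed on a uniform background \cite{navon}. In the easy-plane phase of a ferromagnetic spin-1 gas \cite{murata} the basic spin defect is the polar core vortex (PCV), in which the $m=\pm1$ components wind oppositely about a core filled by the $m=0$ component \cite{sadler}.

Turner \cite{turner} proposed a force balance for a PCV, including a Magnus force proportional to the axial magnetization. He assumed a momentum proportional to the velocity and estimated the order of magnitude of the mass. Approximate models based on the stretching of the core followed \cite{wb16,wb21,stevens}, and Sonin treated nonsingular vortices hydrodynamically \cite{sonin}. Inertia and a Magnus force also compete for vortices of an antiferromagnet in a magnetic field \cite{komineas} and for filled vortices in mixtures. For the latter, a point-vortex model on a disc is known to give both bounded orbits and expulsion \cite{richaud}.

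Edmonds, Williamson and Davis \cite{ewd} simulated PCVs on a disc. At zero magnetization single vortices and same-sign pairs moved to the wall, more quickly at larger quadratic Zeeman energy. At finite magnetization same-sign pairs spiralled outward, and one trajectory was fitted to a heuristic Archimedes-like spiral.

Rigorous laws of motion are known for a single complex field obeying a Schr\"odinger equation \cite{cj,linxin}, a wave equation \cite{jerrard}, or a combination of the two \cite{zhu}. In the last two cases the inertia comes from a second time derivative in the field equation. The spinor equation has no such term, so the kinetic energy of a PCV must be extracted from the same interaction energy that shapes its core. To our knowledge no law of motion for PCVs in a magnetized condensate has been proved.

Here we prove such a law for any number of PCVs. It establishes Turner's force balance, determines the mass, and replaces the fit of Ref.~\cite{ewd} by explicit trajectories. We also find the magnetization at which expulsion stops, and prove confinement above it for all time in the field equation itself.

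Section~\ref{sec:model} sets out the model. Section~\ref{sec:res} states the results and applies them to single vortices and pairs, and Sec.~\ref{sec:sum} summarizes. The proofs of the two theorems are in the appendices.

\section{Theoretical background}\label{sec:model}
\subsection{Spin-1 model}
Consider atoms of mass $M$ and bulk density $n_0$ on a disc of radius $R_0$, with couplings $g_s<0$ and $g=(g_n+g_s)/|g_s|>0$. Put $q_0=2|g_s|n_0$ and $\xi_s=\hbar/\sqrt{Mq_0}$. We measure length in $R_0$, time in $MR_0^2/\hbar$, density in $n_0$, and $p,q$ in $q_0$. The unit disc is $D$, and
\[
\epsilon=\xi_s/R_0,\qquad L=\ln(1/\epsilon).
\]
Taking $p\ge0$, the easy-plane phase is the region $p<q$, $\Theta_0:=(q^2-p^2)/q<1$.

For $\Psi=(\psi_1,\psi_0,\psi_{-1})^T$ let $n=|\Psi|^2$, $F=|\psi_1|^2-|\psi_{-1}|^2$, $\Theta=\psi_0^2-2\psi_1\psi_{-1}$ and $S_z=\mathrm{diag}(1,0,-1)$. The squared spin density is $n^2-|\Theta|^2$. Up to a chemical potential and a constant, the mean-field energy is therefore
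\begin{gather}
E=\int_D\Big(\tfrac12|\nabla\Psi|^2+\epsilon^{-2}V\Big),\nonumber\\
V=\frac g4(n-1)^2+\frac{|\Theta|^2}4+(q-p)|\psi_1|^2+(q+p)|\psi_{-1}|^2-\frac{\Theta_0n}2+\frac{\Theta_0^2}4.\label{V}
\end{gather}
The Gross-Pitaevskii equation is
\begin{equation}\label{gpe}
i\partial_t\psi_m=-\tfrac12\nabla^2\psi_m+\epsilon^{-2}\,\partial V/\partial\bar\psi_m,\qquad \partial_r\psi_m|_{\partial D}=0 .
\end{equation}
The Neumann condition models a wall that no current crosses. Solutions with $H^2$ data are global, by the argument of Ref.~\cite{bg}. Write $j_m=\im(\bar\psi_m\nabla\psi_m)$, $J=\sum_mj_m$ and $x^\perp=\hat z\times x$. Both $E$ and the angular momentum $\int x^\perp\cdot J$ are conserved.

Expanding the squares shows that $V$ is a sum of four nonnegative terms,
\begin{equation}\label{sos}
V=\frac g4(n-1)^2+\frac{(|\Theta|-\Theta_0)^2}4+\frac{\Theta_0}2\big(|\Theta|-|\psi_0|^2+2|\psi_1\psi_{-1}|\big)+\frac{[(q-p)|\psi_1|-(q+p)|\psi_{-1}|]^2}{2q}.
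\end{equation}
It vanishes exactly on the torus $\mathcal M$ of ground states $\psi_m=\sqrt{\nu_m}\,e^{i(\theta+m\varphi)}$, where $\nu_0=1-\nu_1-\nu_{-1}>0$ and
\[
\nu_{\pm1}=\frac{\chi(q\pm p)^2}{4q},\qquad \chi=\frac{1-\Theta_0}q .
\]
The axial magnetization $f$ and spin stiffness $\rho$ are
\begin{equation}\label{frho}
f=\nu_1-\nu_{-1}=\chi p,\qquad \rho=\nu_1+\nu_{-1}=\tfrac12\chi\lambda,\qquad \lambda=(p^2+q^2)/q .
\end{equation}

\subsection{Polar core vortices}
Fix charges $\kappa_1,\dots,\kappa_N\in\{\pm1\}$, and let $\mathcal C$ be the set of configurations $a=(a_1,\dots,a_N)$ of distinct points of $D$. Identifying points with complex numbers, the phase, flow and interaction energy of the vortices and their images are
\begin{gather}
\varphi_a=\sum_k\kappa_k\arg\frac{x-a_k}{1-\bar a_kx},\qquad v_a=\nabla\varphi_a,\nonumber\\
W(a)=-\pi\sum_{j\ne k}\kappa_j\kappa_k\ln|a_j-a_k|+\pi\sum_{j,k}\kappa_j\kappa_k\ln|1-\bar a_ka_j|.\label{W}
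\end{gather}
Let $w_j(a)$ be the value at $a_j$ of $v_a-\kappa_j\nabla\arg(x-a_j)$. This is the velocity that vortex $j$ would have in a scalar condensate. With $D_r=D\setminus\bigcup_jB_r(a_j)$, one has the standard relations \cite{bbh,linxin}
\begin{equation}\label{Wrel}
\nabla_{a_j}W=2\pi\kappa_jw_j^\perp,\qquad W=\lim_{r\to0}\Big[\tfrac12\int_{D_r}|v_a|^2-N\pi\ln\frac1r\Big].
\end{equation}

We locate vortices through the vorticity of the three components. Let $\|\mu\|_*$ be the supremum of $\int\zeta\,d\mu$ over $\zeta$ with $|\nabla\zeta|\le1$ vanishing on the boundary, and set
\[
\Delta(\Psi,a)=\sum_m\Big\|\frac{\curl j_m}{2\pi\nu_m}-m\sum_j\kappa_j\delta_{a_j}\Big\|_* .
\]
Thus $\Delta\to0$ means that $\Psi$ has PCVs at $a$ and no other vorticity in the limit.

Let $I(\epsilon)$ be the least energy on $D$ with boundary values $\psi_m=\sqrt{\nu_m}e^{im\arg x}$. We say that the vortices are \emph{released from rest} at $a^0\in\mathcal C$ if, as $\epsilon\to0$,
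\begin{equation}\label{rest}
\Delta(\Psi(0),a^0)\to0,\qquad E(\Psi(0))=NI(\epsilon)+\rho W(a^0)+o(1).
\end{equation}
By Lemma~\ref{l:energy} below, this is the least energy compatible with the vortex positions. Appendix~\ref{app:data} constructs such states for every $a^0$.

\section{Analytical results}\label{sec:res}
Throughout, $g$ and $q$ are fixed and $\epsilon\to0$ along a sequence. The linear Zeeman energy may depend on $\epsilon$. We assume that it converges to a value in the easy-plane phase, possibly zero. Define
\[
T=p+\epsilon\sqrt L,\qquad \alpha=\lim\frac{\epsilon\sqrt L}{T},\qquad\beta=\lim\frac pT=1-\alpha ,
\]
passing to a subsequence if necessary. In limiting statements $\chi,\rho,\lambda$ denote their limits. If $\alpha>0$, then $p\to0$ and $\lambda=q$.

\subsection{Equation of motion}
\begin{theorem}\label{t:law}
Let $\Psi$ solve Eq.~\eqref{gpe} with vortices released from rest at $a^0$. Let $b:[0,\tau_*]\to\mathcal C$ solve
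\begin{equation}\label{ode}
\alpha^2b_j''=\kappa_j\big(2\beta b_j'-\lambda w_j(b)\big)^\perp,\qquad b(0)=a^0,
\end{equation}
with $b'(0)=0$ if $\alpha>0$. Then $\sup_{0\le\tau\le\tau_*}\Delta(\Psi(T\tau),b(\tau))\to0$.
\end{theorem}

With all quantities in laboratory units, Eq.~\eqref{ode} is the limit of
\begin{equation}\label{lab}
\hbar\ln\Big(\frac{R_0}{\xi_s}\Big)\,\ddot a_j=\kappa_j\,\hat z\times\Big(2p\,\dot a_j-\frac{p^2+q^2}{q}\,w_j\Big).
\end{equation}
The interactions enter only through the logarithm.

When $p\gg\epsilon\sqrt L$, and so at every fixed nonzero magnetization, inertia drops out:
\begin{equation}\label{kirch}
\dot a_j=\frac{p^2+q^2}{2pq}\,w_j .
\end{equation}
The prefactor exceeds one, and tends to one at full polarization, $p\to q$.

When $p=O(\epsilon\sqrt L)$ each vortex has the mass $\pi\chi L\,Mn_0\xi_s^2$, with $\chi=(1-q)/q$. This is its energy divided by the squared spin-wave speed, in analogy with the Popov mass of a scalar vortex \cite{popov}.

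\subsection{Confinement for all time}
Theorem~\ref{t:law} covers times of order $T$. Over longer times the vortices can exchange energy with waves, but the conservation laws still restrict their positions. Let $\mathcal A$ be the set of $a\in\mathcal C$ with $W(a)\le W(a^0)$ and
\begin{equation}\label{allowed}
\pi\beta^2\Big[\sum_j\kappa_j\big(|a_j|^2-|a_j^0|^2\big)\Big]^2\le\alpha^2\lambda\,\big[W(a^0)-W(a)\big]\sum_j|a_j|^2 .
\end{equation}

\begin{theorem}\label{t:conf}
Let the vortices be released from rest at $a^0$. If $\mathcal K\ni a^0$ is a compact and relatively open subset of $\mathcal A$, then
\[
\sup_{t\ge0}\ \min_{a\in\mathcal K}\Delta(\Psi(t),a)\to0 .
\]
If $a^0$ is a centred regular polygon of equal charges and $\Psi(0)$ is invariant under rotation by $2\pi/N$, the same holds with $\mathcal A$ restricted to such polygons.
\end{theorem}

For example, let $\alpha=0$ and take any equal charges with $\sum_j|a^0_j|^2<1$. Equation~\eqref{allowed} keeps the vortices away from the wall, and the bound on $W$ then keeps them apart. So $\mathcal A$ is compact, and $\sum_j|a_j|^2$ stays within $o(1)$ of its initial value forever.

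\subsection{Individual vortices and same-sign pairs}
Release $N$ vortices of charge $\kappa$ from a centred regular polygon of radius $r_0\in(0,1)$, with symmetric $\Psi(0)$. The cases $N=1,2$ are the geometries of Ref.~\cite{ewd}. Write $s=r^2$ and $s_0=r_0^2$. On polygons, Eq.~\eqref{W} gives $W=\pi NU(s)+\text{const}$, where
\[
U(s)=\ln(1-s^N)-\tfrac12(N-1)\ln s
\]
is decreasing. Define
\begin{equation}\label{crit}
\Lambda=\lim\frac{p}{\epsilon\sqrt{qL}}\in[0,\infty],\qquad
\mathcal H(s)=\frac{s\,[U(s_0)-U(s)]}{(s-s_0)^2},\qquad \Lambda_c^2=\min_{s_0<s<1}\mathcal H(s).
\end{equation}
The minimum exists and is positive, because $\mathcal H>0$ diverges at both ends.

\begin{corollary}
If $\Lambda<\Lambda_c$, the vortices reach each radius $r\in(r_0,1)$ at the time
\begin{equation}\label{life}
t=[1+o(1)]\,\epsilon\sqrt{\frac Lq}\int_{s_0}^{r^2}\frac{ds}{2(s-s_0)\sqrt{\mathcal H(s)-\Lambda^2}} .
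\end{equation}
If $\Lambda>\Lambda_c$, they stay for all time within $o(1)$ of the annulus $s_0\le r^2\le s_1$, where $s_1=\inf\{s>s_0:\mathcal H(s)<\Lambda^2\}<1$.
\end{corollary}

\begin{proof}
For $\alpha>0$, Eq.~\eqref{ode} preserves the polygon and reduces to a radial problem, as for other massive point vortices \cite{richaud}. With $\phi$ the polar angle of a vortex, its first integrals are
\begin{equation}\label{radial}
\alpha^2s\,\phi'=\kappa\beta(s-s_0),\qquad \alpha^2r'^2=q\,\frac{(s-s_0)^2}{s}\big[\mathcal H(s)-\Lambda^2\big].
\end{equation}
The initial acceleration is outward, and for $\Lambda<\Lambda_c$ there is no turning point. Theorem~\ref{t:law} then gives Eq.~\eqref{life}.

The polygons in $\mathcal A$ are those with $s=s_0$, or with $s>s_0$ and $\mathcal H(s)\ge\Lambda^2$. This also holds for $\Lambda=\infty$. If $\Lambda>\Lambda_c$, analyticity gives $\mathcal H<\Lambda^2$ on an interval just above $s_1$. Theorem~\ref{t:conf} therefore applies with $\mathcal K=\{s_0\le s\le s_1\}$.
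\end{proof}

By Eq.~\eqref{frho}, the critical magnetization per atom is, to leading order and in laboratory units,
\begin{equation}\label{fc}
f_c=\Lambda_c\,\frac{1-q/q_0}{\sqrt{q/q_0}}\ \frac{\xi_s}{R_0}\sqrt{\ln\frac{R_0}{\xi_s}} .
\end{equation}
For one vortex $\mathcal H>1$, while $\mathcal H(\sqrt{s_0})\to1$ as $s_0\to0$. Hence $\Lambda_c\to1$ for release near the centre. The estimates $\xi_s=3\,\mu$m and $R_0=50\,\mu$m of Ref.~\cite{ewd} then give $f_c\approx0.07$ at $q=q_0/2$. This figure is only indicative, since the logarithm is about 3.

At $p=0$, Eq.~\eqref{life} scales as $q^{-1/2}$, in line with the faster dynamics seen at larger $q$ in Ref.~\cite{ewd}. For $0<\Lambda<\Lambda_c$, Eq.~\eqref{radial} describes an outward spiral with angular velocity $\kappa(p/\hbar L)(1-r_0^2/r^2)$ in laboratory units.

At fixed $p>0$ we have $s_1=s_0$, so the orbit is a circle. For a pair, Eq.~\eqref{kirch} gives, in laboratory units,
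\begin{equation}\label{pair}
r^2|\dot\phi|=\frac{\hbar}{M}\,\frac{p^2+q^2}{4pq}\,\frac{R_0^4+3r^4}{R_0^4-r^4}.
\end{equation}
This can be compared with the fit of Ref.~\cite{ewd} at $(q,p)=(0.2,0.1)q_0$, which has the form $r=x_0+u_0t$, $|\phi|=C_{\rm fit}t/r$. Differentiating gives $r^2|\dot\phi|=C_{\rm fit}x_0$, so the fitted rotation rate falls as $1/r^2$. The published constants give $C_{\rm fit}x_0\approx0.73\,\hbar/M$. For $r\le0.35R_0$, Eq.~\eqref{pair} gives $0.63$ to $0.66\,\hbar/M$, whereas scalar vortices would give $0.50$ to $0.53\,\hbar/M$. By the corollary, the outward drift in that fit has no counterpart in our model as $\epsilon\to0$, however long one waits.

\subsection{Polar core vortex dipoles}
For opposite charges,
\[
W/\pi=2\ln\Big|\frac{a_1-a_2}{1-\bar a_2a_1}\Big|+\ln(1-|a_1|^2)+\ln(1-|a_2|^2).
\]
None of the three terms is positive, and Eq.~\eqref{kirch} conserves their sum. Each is therefore bounded below. For $p\gg\epsilon\sqrt L$ a dipole neither annihilates nor approaches the wall on any bounded interval of $\tau$.

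For $\beta=0$, a dipole at $\pm r$ moves in the potential $W=2\pi\ln[2r(1-r^2)/(1+r^2)]$. The maximum at $r=(\sqrt5-2)^{1/2}\approx0.486$ separates inward from outward motion. This limiting radius is smaller than the estimate $1/\sqrt3$ of Ref.~\cite{ewd}, which keeps only the nearest image. It is also smaller than the crossover reported there at finite core size with a soft wall.

\section{Summary}\label{sec:sum}
We have derived Eq.~\eqref{lab} from the spin-1 Gross-Pitaevskii equation for any number of PCVs and any magnetization in the easy-plane phase. The dynamics changes from inertial to scalar-like at a magnetization of order $(\xi_s/R_0)\sqrt{\ln(R_0/\xi_s)}$. For single vortices and symmetric same-sign rings, Eq.~\eqref{fc} separates expulsion from permanent confinement.

The results are limit theorems without a rate of convergence. They assume a Neumann wall and initial states with no energy in waves, and they do not describe annihilation itself. Soft walls and the finite part of the vortex mass are the natural next steps towards a quantitative comparison with experiment.

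\appendix
\section{Energy and momentum of a vortex state}
Constants $C$ are independent of $\epsilon$, and $\|\cdot\|$ is the $L^2$ norm. Terms $o(1)$ vanish as $\epsilon\to0$ at fixed $r$, and terms $o_r(1)$ vanish as $r\to0$ uniformly in $\epsilon$. All states in this appendix satisfy
\begin{equation}\label{bound}
E(\Psi)\le N\pi\rho L+C .
\end{equation}
Equation~\eqref{rest} implies this, because a trial core of radius $\epsilon$ gives $I(\epsilon)\le\pi\rho L+C$.

\subsection{Preliminaries}
For a complex field $u$ let $E^{\rm GL}_\epsilon(u)=\int[\frac12|\nabla u|^2+(1-|u|^2)^2/4\epsilon^2]$ and $\mathcal J_{kl}(u)=\im(\partial_k\bar u\,\partial_lu)$. We use four published results. The first three concern planar discs.
\begin{enumerate}
\item[(S1)] If $E^{\rm GL}_\epsilon\le CL$, a subsequence of $\mathcal J_{12}(u)$ converges in $\|\cdot\|_*$ to a finite sum $\pi\sum_id_i\delta_{x_i}$ with integers $d_i$, and $\liminf E^{\rm GL}_\epsilon/L\ge\pi\sum_i|d_i|$ \cite{jsoner,ap}.
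\item[(S2)] If $\mathcal J_{12}(u)\to\pm\pi\delta_x$ in $\|\cdot\|_*$ on $B_r(x)$, the energy on that disc is at least $\pi\ln(r/\epsilon)-C-o(1)$, with $C$ absolute \cite{ap}.
\item[(S3)] If $E^{\rm GL}_\epsilon\le K$, then $\|\mathcal J_{12}(u)\|_*\le C(K)\,\epsilon$ \cite{jspirn}.
\item[(S4)] In two or three dimensions, if $E^{\rm GL}_\epsilon\le CL$, a subsequence of $\mathcal J(u)$ converges in distributions to a closed, measure-valued two-form $\mathcal J$. For continuous, compactly supported vector fields $X,Y$ it obeys the product estimate \cite{ss}
\[
\liminf L^{-1}\|X\cdot\nabla u\|\,\|Y\cdot\nabla u\|\ge\Big|\int\sum_{k,l}X_kY_l\,d\mathcal J_{kl}\Big| .
\]
\end{enumerate}

Let $d=\mathrm{dist}(\Psi,\mathcal M)$. Near $\mathcal M$ define the small angle $\vartheta=\arg(\psi_1\psi_{-1}\bar\psi_0^2)$ and the spin angle $\varphi=\arg(\psi_1\bar\psi_0)-\vartheta/2$. The component phases then obey $\theta_{\pm1}=\theta_0\pm\varphi+\vartheta/2$.

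Near $\mathcal M$ the third term of Eq.~\eqref{sos} is comparable to $\vartheta^2$. At $\vartheta=0$ the other three are squares of functions of the $|\psi_m|$ with independent differentials. Hence $V$ is comparable to $d^2+d^4$ everywhere, and it increases along the normals of $\mathcal M$ in a tube $d<d_0$. In particular, for a fixed $c$ and on any subdomain,
\begin{equation}\label{split}
E(\Psi)\ge\sum_m\nu_mE^{\rm GL}_{c\epsilon}(\psi_m/\sqrt{\nu_m})+\frac1{2\epsilon^2}\int V .
\end{equation}

Multiply $\vartheta$ and $e^{i\varphi}$ by a smooth cutoff in $d$, equal to one for $d\le d_0/2$ and zero for $d\ge d_0$. This gives globally defined functions $\tilde\vartheta$ and $\Phi$ of $\Psi$. An expression linear in $\nabla\Psi$, whose coefficients are Lipschitz in $\Psi$ and vanish on $\mathcal M$, is $O(d|\nabla\Psi|)$. Therefore
\begin{align}
j_1/\nu_1+j_{-1}/\nu_{-1}-2j_0/\nu_0-\nabla\tilde\vartheta&=O(d|\nabla\Psi|),\label{fa}\\
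\im(\bar\Phi\nabla\Phi)-j_1/\nu_1+j_0/\nu_0+\tfrac12\nabla\tilde\vartheta&=O(d|\nabla\Psi|),\label{fb}\\
Q:=J-fj_1/\nu_1-(1-f)j_0/\nu_0-\nu_{-1}\nabla\tilde\vartheta&=O(d|\nabla\Psi|).\label{fq}
\end{align}
By Eq.~\eqref{bound}, the right-hand sides are $O(\epsilon L)$ in $L^1$.

\begin{lemma}\label{l:loc}
Let $b_\epsilon\to b$ in a compact subset of $\mathcal C$, and let $\delta$ be small, depending on that subset. If $\Delta(\Psi,b_\epsilon)\le\delta$, then along a subsequence $\Delta(\Psi,a)\to0$ for some $a$ with $|a_j-b_j|\le2\delta$.
\end{lemma}
\begin{proof}
By (S1) and Eq.~\eqref{split}, $\curl j_m/2\pi\nu_m$ has an integer atomic limit $\mu_m$, with $\sum_m\nu_m|\mu_m|(D)\le N\rho$. Testing with $(2\delta-|x-b_j|)_+$ shows that $\mu_{\pm1}$ has an atom of sign $\pm\kappa_j$ within $2\delta$ of $b_j$. These atoms exhaust the bound, so they have unit weight and there are no others. Equation~\eqref{fa} gives $\mu_1+\mu_{-1}=2\mu_0=0$, so their positions coincide.
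\end{proof}

\subsection{Energy}
Put $\eta=L^{-2}$ and $G=\{x\in D:d\le\eta\}$. For a configuration $a$ define
\[
Z=\nabla\Psi-iv_aS_z\Psi,\qquad \mathcal E_r=\tfrac12\int_{D_r}|Z|^2 .
\]
Let $I_r=I(\epsilon/r)+\pi\rho\ln(1/r)$ for $0<r\le1$, with $p$ unchanged. Extending a core by the pure vortex $\sqrt{\nu_m}e^{im\arg x}$ shows that $I_r$ is nonincreasing in $r$. Also $I_1=I(\epsilon)$.

The next lemma refines the usual renormalized-energy bound \cite{bbh,cj,linxin,mrv}. It shows that the interaction energy on $G$ is additional to the core energy.

\begin{lemma}\label{l:energy}
Suppose $\Delta(\Psi,a)\to0$. Then $\epsilon^{-2}\int V$, $\|\nabla\psi_0\|$ and $\|\nabla\Psi\|_{L^2(D_r)}$ are bounded for each $r$. For fixed small $r_1$ and fixed $r_2\in(0,1]$,
\begin{equation}\label{lower}
\mathcal E_{r_1}+\epsilon^{-2}\int_GV\le E-NI_{r_2}-\rho W(a)+o(1).
\end{equation}
\end{lemma}
\begin{proof}
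It suffices to argue along subsequences. Apply (S2) to $\psi_{\pm1}$ on each $B_r(a_j)$. With Eqs.~\eqref{bound} and \eqref{split} this gives
\begin{equation}\label{rough}
\tfrac12\int_{D_r}\sum_{m=\pm1}|\nabla\psi_m|^2+\tfrac12\|\nabla\psi_0\|^2+\frac1{2\epsilon^2}\int V\le N\pi\rho\ln\frac1r+C+o(1),
\end{equation}
with $C$ independent of $r$. The first assertion follows.

\emph{Outside the cores.} We may assume that $\Psi$ converges weakly in each $H^1(D_r)$ to a map into $\mathcal M$. Since $\Delta\to0$, the limiting currents are $\nu_m(mv_a+\nabla h_m)$ with single-valued $h_m$. The field $v_a$ is divergence free and tangent to the wall. On $\partial B_r(a_j)$ its normal component is bounded and has zero mean. The trace and Poincar\'e inequalities therefore give
\[
\Big|\int_{D_r}v_a\cdot\nabla h_m\Big|\le Cr\|\nabla h_m\|_{L^2(D_r)}\le Cr\,(1+\liminf\mathcal E_r).
\]
Expanding $|Z|^2$ and using Eq.~\eqref{Wrel},
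\begin{equation}\label{outer}
\tfrac12\int_{D_r}|\nabla\Psi|^2=\mathcal E_r+\rho\Big[N\pi\ln\frac1r+W(a)\Big]+o_r(1)(1+\mathcal E_r)+o(1).
\end{equation}
By Eq.~\eqref{rough}, $\limsup\mathcal E_r$ is bounded uniformly in $r$. Thus $|Z|^2+\epsilon^{-2}V$ converges weakly, away from the $a_j$, to a finite measure. Its mass on the annuli $r\le|x-a_j|\le2r$ is $o_r(1)$. We can then choose $\ell\in(r,2r)$, depending on $\epsilon$ and convergent, such that
\begin{equation}\label{circle}
r\sum_j\oint_{\partial B_\ell(a_j)}\big(|Z|^2+\epsilon^{-2}V\big)\le o_r(1)+o(1).
\end{equation}
Equation~\eqref{outer} also holds at radius $\ell$.

\emph{Removing the interaction energy on $G$.} Let $\Pi$ move each point of the tube towards $\mathcal M$, along its normal, by the distance $\min\{d,\eta,2\eta(1-d/d_0)\}$. Outside the tube let $\Pi$ be the identity. Then $\Pi$ has Lipschitz constant at most $1+C\eta$. It does not increase $V$, and $V(\Pi\Psi)=0$ on $G$. Since $\eta L\to0$, on each $B=B_\ell(a_j)$ we have
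\begin{equation}\label{retract}
E(\Psi;B)\ge E(\Pi\Psi;B)+\epsilon^{-2}\int_{G\cap B}V-o(1).
\end{equation}

\emph{The cores.} Equation~\eqref{circle} and the one-dimensional Sobolev inequality give $d\to0$ uniformly on $\partial B$. Extend $\Pi\Psi$ across a layer of width $\epsilon$ by interpolating linearly to its projection on $\mathcal M$. This costs $O(\epsilon/r)$.

The projection has phases $\theta+m[\kappa_j\arg(x-a_j)+h]$. Projection commutes with spin rotations about $z$, so Eq.~\eqref{circle} bounds the tangential derivatives by $r\oint(|\partial\theta|^2+|\partial h|^2)\le o_r(1)+o(1)$. In particular $\theta$ and $h$ do not wind. Interpolate them linearly to their means at radius $2\ell$, at a cost $\pi\rho\ln2+o_r(1)+o(1)$.

Up to a symmetry of $V$, the extended state competes in the definition of $I(\epsilon/2\ell)$. Hence
\[
E(\Pi\Psi;B)\ge I_{2\ell}-\pi\rho\ln(1/\ell)-o_r(1)-o(1).
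\]
Combine this with Eq.~\eqref{retract} and with Eq.~\eqref{outer} at radius $\ell$. For small $r$ we have $I_{2\ell}\ge I_{r_2}$ and $\mathcal E_\ell\ge\mathcal E_{r_1}$. Letting $\epsilon\to0$ and then $r\to0$ proves Eq.~\eqref{lower}.
\end{proof}

\subsection{Momentum}
Let $A=\nabla\varphi$ on $G$ and $A=0$ on the rest of the plane, and put $\Gamma=i\Phi A$. A subscript $\sigma$ denotes convolution at the scale $\sigma=\epsilon L^4$ with a smooth, even, compactly supported probability density. We take this density to be a convolution square, so its Fourier transform lies in $[0,1]$. Define $u=\Phi_\sigma$ on a fixed smaller disc containing the vortices. Norms of $u$ refer to that disc.

\begin{lemma}\label{l:core}
Suppose $\Delta(\Psi,a)\to0$ and $p\to0$. Then $E_\sigma^{\rm GL}(u)\le CL$ and $\mathcal J_{12}(u)\to\pi\sum_j\kappa_j\delta_{a_j}$. Moreover, for each unit vector $e$,
\begin{equation}\label{core}
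\|\nabla u-\Gamma\|+\|\nabla\Psi-iAS_z\Psi\|=o(\sqrt L),\qquad L^{-1}(e\cdot A)^2\rightharpoonup\pi\sum_j\delta_{a_j}\ \text{ on }\overline D .
\end{equation}
\end{lemma}
\begin{proof}
We have $\|u-\Phi\|\le C\sigma\sqrt L$ and $\|1-|\Phi|^2\|\le C\epsilon$, which give the energy bound. The currents of $u$ and $\Phi$ differ by a gradient and a term that is $O(\sigma L)$ in $L^1$. Equation~\eqref{fb} then gives the limit of $\mathcal J_{12}(u)$.

On $G$ we have $\nabla\Phi=\Gamma$. The set $D\setminus G$ has area $O(\epsilon^2L^4)$, so $\nabla\Phi-\Gamma$ is $O(\epsilon L^{5/2})$ in $L^1$. Convolution maps $L^1$ to $L^2$ with norm $C/\sigma$, and hence $\|\nabla u-\Gamma_\sigma\|\to0$.

Let $0\le\zeta\le1$ be a cutoff around one $a_j$. Since $\ln(1/\sigma)\sim L$, (S4) gives
\begin{equation}\label{prod}
\|\zeta\,e\cdot\nabla u\|\,\|\zeta\,e^\perp\cdot\nabla u\|\ge\pi L-o(L).
\end{equation}
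It follows that $\|A\|^2=\|\Gamma\|^2\ge\|\Gamma_\sigma\|^2\ge2\pi NL-o(L)$.

For the reverse bound, on $G$ we have
\[
|\nabla\Psi|^2=|\nabla\Psi-iAS_z\Psi|^2+(|\psi_1|^2+|\psi_{-1}|^2)|A|^2+2F\,A\cdot\nabla(\theta_0+\vartheta/2),
\]
and $|F|\le f+C\eta\to0$. With Eq.~\eqref{bound} this yields
\[
\|\nabla\Psi-iAS_z\Psi\|^2+\rho\|A\|^2\le2\pi N\rho L+o(L).
\]
The first term is therefore $o(L)$, and $\|\Gamma\|^2$ and $\|\Gamma_\sigma\|^2$ both equal $2\pi NL+o(L)$. Plancherel's theorem gives $\|\Gamma-\Gamma_\sigma\|^2\le\|\Gamma\|^2-\|\Gamma_\sigma\|^2=o(L)$. Finally, the total $2\pi NL$ forces each factor in Eq.~\eqref{prod} to have square $\pi L+o(L)$, for every such cutoff. This proves Eq.~\eqref{core}.
\end{proof}

Set $P_j=0$ if $\alpha=0$. If $\alpha>0$, set
\[
P_j=\frac1{\epsilon\sqrt L}\int_{B_r(a_j)}(F-f)A .
\]
Since $\|F-f\|\le C\epsilon$, Eq.~\eqref{core} shows that $P_j$ is bounded and independent of the small radius $r$ up to $o(1)$.

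\begin{lemma}\label{l:mom}
Suppose $\Delta(\Psi,a)\to0$. For smooth $\zeta$ vanishing on $\partial D$ and for fixed small $r$,
\begin{gather}
\frac1T\int J\cdot\nabla^\perp\zeta=\sum_j\big[\alpha P_j\cdot\nabla^\perp\zeta(a_j)-2\pi\chi\beta\kappa_j\zeta(a_j)\big]+o(1),\label{M}\\
\mathcal E_r+\sum_j\frac{|P_j|^2}{2\pi\chi}+\rho W(a)\le E-NI(\epsilon)+o(1).\label{En}
\end{gather}
\end{lemma}
\begin{proof}
Decompose $J$ by Eq.~\eqref{fq}. The gradient contributes nothing. The $j_1$ term contributes $-2\pi f[\sum_j\kappa_j\zeta(a_j)+o(1)]$. By Lemma~\ref{l:energy} and (S3), the $j_0$ term is $O(\epsilon)=o(T)$. Lemma~\ref{l:energy} also gives $\|d\|\le C\epsilon$, so $Q$ is $O(\epsilon\sqrt L)$ in $L^1$. Together with Eq.~\eqref{lower}, this settles the case $\alpha=0$.

Let $\alpha>0$. By Eq.~\eqref{core}, replacing $\nabla\Psi$ by $iAS_z\Psi$ changes $Q$ by $o(\epsilon\sqrt L)$ in $L^1$. The result is $(F-f|\psi_1|^2/\nu_1)A=(F-f)A+O(fd|A|)$. Since $f\to0$ and $A$ concentrates at the vortices, Eq.~\eqref{M} follows.

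Put $y=(|\psi_1|-\sqrt{\nu_1})-(|\psi_{-1}|-\sqrt{\nu_{-1}})$. On $G$ we have $F-f=\sqrt{q\chi}\,y+o(1)d$, and the last term of Eq.~\eqref{sos} is $qy^2/2+o(1)d^2$. Thus $V\ge(F-f)^2/2\chi-o(1)d^2$ on $G$. The Cauchy-Schwarz inequality and Eq.~\eqref{core} now give, for every unit vector $e$,
\[
(e\cdot P_j)^2\le2\pi\chi\,\epsilon^{-2}\int_{G\cap B_r(a_j)}V+o(1).
\]
Inserting this in Eq.~\eqref{lower} proves Eq.~\eqref{En}.
\end{proof}

\section{Proofs of the theorems}
From now on time is $\tau=t/T$. Equation~\eqref{gpe} implies, for smooth $\zeta$ and smooth, compactly supported, divergence-free $X$,
\begin{align}
\frac{d}{d\tau}\frac1T\int(F-f)\zeta&=\int(j_1-j_{-1})\cdot\nabla\zeta,\label{spin}\\
\frac d{d\tau}\frac1T\int J\cdot X&=\int\sum_{k,l}\re(\partial_k\Psi^\dagger\partial_l\Psi)\,\partial_lX_k .\label{stress}
\end{align}
We also need the Josephson relation for the spin angle.

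\begin{lemma}\label{l:jos}
Let $\alpha>0$, and consider a solution at times at which $\Delta(\Psi,a)\to0$. Let $\zeta$ be a cutoff around $a_j$, equal to one near it. Then
\[
\|\partial_\tau u\|^2\le CL,\qquad \frac1L\int\zeta^2\re(\partial_\tau\bar u\,\nabla u)=-\frac{P_j}{\alpha\chi}+o(1).
\]
\end{lemma}
\begin{proof}
The potential term of Eq.~\eqref{gpe} contributes $-\epsilon^{-2}\partial V/\partial|\psi_m|^2$ to $\partial_t\theta_m$. By Eq.~\eqref{V}, its contribution to $-\epsilon^2\partial_t\varphi$ near $\mathcal M$ is
\[
-p+F\,\frac{|\psi_0|^2\cos\vartheta-2|\psi_1\psi_{-1}|}{4|\psi_1\psi_{-1}|}=\frac{F-f}\chi+O(pd+d^2).
\]
Here we used $f=\chi p$ and the fact that the fraction on the left equals $1/\chi$ on $\mathcal M$. Since $\Phi$ is a smooth, compactly supported function of $\Psi$, the chain rule gives everywhere
\[
\partial_t\Phi=-\frac{i(F-f)\Phi}{\chi\epsilon^2}+\frac{O(pd+d^2)}{\epsilon^2}+\nabla\cdot O(|\nabla\Psi|)+O(|\nabla\Psi|^2).
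\]
After convolution the error terms have $L^2$ norm $O(p/\epsilon+L/\sigma)=o(1/\epsilon)$. The main term is $O(1/\epsilon)$, and $T\sim\epsilon\sqrt L/\alpha$, which proves the bound.

For the second claim, move the convolution from the main term onto $\zeta^2\nabla u$. By Lemma~\ref{l:core} and its proof, $(\zeta^2\nabla u)_\sigma=\zeta^2i\Phi A+o(\sqrt L)$ in $L^2$. The expression in the lemma is then $-(T/\chi\epsilon^2L)\int\zeta^2(F-f)A+o(1)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:law}]
Steps 2 and 4 follow the scheme of Refs.~\cite{cj,linxin}. Step 3 uses the product estimate to identify a velocity, as has been done for ferromagnets \cite{kmm}.

\emph{Step 1: limiting paths.} Fix a small $\delta$. Let $\tau_\epsilon$ be the first time at which $\Delta(\Psi(\tau),b(\tau))=\delta$, or $\tau_*$ if there is none. Passing to subsequences, assume $\tau_\epsilon\to\bar\tau$. Apply Lemmas~\ref{l:loc} to \ref{l:jos} to arbitrary sequences of times in $[0,\tau_\epsilon]$. This gives configurations $a^\epsilon(\tau)$ within $3\delta$ of $b(\tau)$ with $\sup_\tau\Delta(\Psi(\tau),a^\epsilon(\tau))\to0$. It also shows that the bounds in those lemmas are uniform in $\tau$.

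Take two sequences of times $\tau_1,\tau_2$ with a common limit, along which $a^\epsilon$ tends to $a^{(1)}$ and $a^{(2)}$. We claim that $a^{(1)}=a^{(2)}$.

Choose $X=\nabla^\perp\zeta$ with $\zeta=e\cdot x^\perp$ within $4\delta$ of $b_j$, and $\zeta=0$ near the wall and within $4\delta$ of the other $b_k$. Then $X=e$ near vortex $j$, and the right-hand side of Eq.~\eqref{stress} is bounded. If $\alpha=0$, the claim follows from Eq.~\eqref{M}.

If $\alpha>0$, put $\tilde u(y)=u(\tau_1+y(\tau_2-\tau_1))$ for $y\in[0,1]$, and extend it to $[-1,2]$ by its end values. Lemma~\ref{l:jos} gives $\|\partial_y\tilde u\|^2=o(L)$. By (S4) the limiting form has $\mathcal J_{y1}=\mathcal J_{y2}=0$. Since it is closed, $\mathcal J_{12}$ is independent of $y$, which is the claim.

By the Arzel\`a-Ascoli argument, a subsequence of $a^\epsilon$ converges uniformly to a continuous path $a$ on $[0,\bar\tau]$, with $a(0)=a^0$. For $X$ as above, $T^{-1}\int J\cdot X$ is uniformly Lipschitz on short time intervals. By Eq.~\eqref{M} we may assume that the $P_j$ converge for each $\tau<\bar\tau$ to continuous limits, again called $P_j$. Moreover
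\[
K_j=\alpha P_j-2\pi\chi\beta\kappa_ja_j^\perp
\]
is Lipschitz. Conservation of energy and Eqs.~\eqref{rest} and \eqref{En} give, for every small $r$,
\begin{equation}\label{defect}
0\le\limsup\mathcal E_r(\tau)\le\mathcal D(\tau):=\rho W(a^0)-\rho W(a(\tau))-\sum_j\frac{|P_j(\tau)|^2}{2\pi\chi}.
\end{equation}
In particular $P_j(0)=0$ and $\mathcal D(0)=0$.

\emph{Step 2: the force.} Put $\varrho=|\psi_1|^2+|\psi_{-1}|^2$ and $Y=j_1-j_{-1}-\varrho v_a$. Writing $v$ for $v_a$, we have
\begin{equation}\label{expand}
\re(\partial_k\Psi^\dagger\partial_l\Psi)=\varrho v_kv_l+v_kY_l+v_lY_k+\re(Z_k^\dagger Z_l).
\end{equation}
Since $|Y|\le|\Psi||Z|$, the field $Y$ has a weak space-time limit $Y_*$ away from the paths. The bound \eqref{defect} is independent of $r$, so $Y_*(\tau)\in L^2(D)$ for almost every $\tau$.

Test with functions $\zeta$ that are constant near each vortex during a short time interval. Equation~\eqref{spin} and $\|F-f\|/T\to0$ show that $Y_*$ is orthogonal to $\nabla\zeta$. If $\zeta$ vanishes at the wall, $\Delta\to0$ shows that $Y_*$ is orthogonal to $\nabla^\perp\zeta$. Points have zero capacity, so these two classes of test functions are dense in $H^1(D)$ and $H_0^1(D)$. The Helmholtz decomposition gives $Y_*=0$.

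For $X$ as in Step 1, integration by parts outside a shrinking circle around $a_j$ gives
\[
\int\sum_{k,l}v_kv_l\,\partial_lX_k=-2\pi\kappa_j\,e\cdot w_j^\perp=-e\cdot\nabla_{a_j}W .
\]
Integrate Eq.~\eqref{stress} in time and pass to the limit, using Eqs.~\eqref{defect} and \eqref{expand}. Almost everywhere,
\begin{equation}\label{force}
K_j'=-\rho\nabla_{a_j}W(a)+R_j,\qquad |R_j|\le C\mathcal D .
\end{equation}

\emph{Step 3: the mass.} For $\alpha>0$ we show that
\begin{equation}\label{mass}
P_j=\pi\chi\alpha\,a_j' .
\end{equation}
Apply (S4) to $u$ in space-time. The limit has $\mathcal J_{12}=\pi\sum_j\kappa_j\delta_{a_j(\tau)}\,d\tau$. Its other components are also supported on the paths, because $\nabla u=o(\sqrt L)$ in $L^2$ away from them.

Let $\omega(\tau)$ be smooth with short support and $\int\omega^2=1$. Let $\zeta(x)$ be a cutoff equal to one around path $j$ during that time. Define
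\[
\bar v=-\int(\omega^2)'a_{j,1}\,d\tau,\qquad \bar P=\frac1{\alpha\chi}\int\omega^2P_{j,1}\,d\tau .
\]
Testing $\partial_\tau\mathcal J_{12}-\partial_1\mathcal J_{\tau2}+\partial_2\mathcal J_{\tau1}=0$ with $\omega^2\zeta^2x_1$ gives $\int\omega^2\zeta^2d\mathcal J_{\tau2}=-\pi\kappa_j\bar v$.

Now use (S4) with the fields $\omega\zeta(\partial_\tau+c\,\partial_1)$ and $\omega\zeta\partial_2$, where $c$ is any real number. Lemmas~\ref{l:core} and \ref{l:jos} give
\[
C-2c\bar P+\pi c^2\ge\pi(c-\bar v)^2,
\]
with $C$ independent of $c$. Letting $c\to\pm\infty$ yields $\bar P=\pi\bar v$. The second component is treated in the same way. The functions $\omega^2$ span the test functions, so Eq.~\eqref{mass} holds in distributions. As $P_j$ is continuous, $a$ is $C^1$.

\emph{Step 4: conclusion.} In both cases $a$ and the $P_j$ are now Lipschitz. Take the scalar product of Eq.~\eqref{force} with $a_j'$ and sum over $j$, using Eq.~\eqref{mass} if $\alpha>0$. This gives $\mathcal D'=-\sum_ja_j'\cdot R_j\le C\mathcal D$. Since $\mathcal D(0)=0$, Gronwall's inequality gives $\mathcal D=0$ and $R_j=0$.

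By Eqs.~\eqref{frho} and \eqref{Wrel}, Eq.~\eqref{force} is now Eq.~\eqref{ode}, with the same initial data. Hence $a=b$ on $[0,\bar\tau]$, and $\Delta(\Psi(\tau),b(\tau))\to0$ uniformly on $[0,\tau_\epsilon]$. The value $\delta$ is therefore not reached, and $\tau_\epsilon=\tau_*$ for small $\epsilon$. Every subsequence has a further subsequence with this property, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conf}]
Choose $\delta$ small enough for Lemma~\ref{l:loc}, and such that every point of $\mathcal A$ within $2\delta$ of $\mathcal K$ lies in $\mathcal K$. The function $\min_{\mathcal K}\Delta(\Psi(t),\cdot)$ is continuous and initially $o(1)$. Suppose that, along a subsequence, it equals $\delta$ at some times $t_\epsilon$, however large. By Lemma~\ref{l:loc} we may assume $\Delta(\Psi(t_\epsilon),a)\to0$ with $a$ within $2\delta$ of $\mathcal K$. We may also assume that the $P_j$ converge.

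Equation~\eqref{En} shows that the $P_j$ tend to zero at $t=0$, and that their limits at $t_\epsilon$ satisfy
\[
\sum_j|P_j|^2\le\pi\chi^2\lambda\,[W(a^0)-W(a)].
\]
For $\zeta=(|x|^2-1)/2$, the left-hand side of Eq.~\eqref{M} is the conserved angular momentum divided by $T$. Hence
\[
\pi\chi\beta\sum_j\kappa_j\big(|a_j|^2-|a_j^0|^2\big)=\alpha\sum_jP_j\cdot a_j^\perp .
\]
The Cauchy-Schwarz inequality gives $a\in\mathcal A$, so $a\in\mathcal K$. This contradicts the choice of $t_\epsilon$. Since $\delta$ was arbitrarily small, the first statement follows. A rotational symmetry is preserved by Eq.~\eqref{gpe} and inherited by $a$, which gives the second.
\end{proof}

\section{Initial states}\label{app:data}
We first show that $I_r=I(\epsilon)+o(1)$ for fixed $r$, even when $p$ varies with $\epsilon$. Extend a minimizer for $I(\epsilon)$ by the pure vortex to a disc of radius $R>1$. Its energy becomes $I(\epsilon)+\pi\rho\ln R$. The limiting vorticity of component $m$ has total degree $m$ and lies in $\overline D$. The counting in Lemma~\ref{l:loc} therefore gives, along subsequences, a single PCV in $\overline D$.

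Rescale to the unit disc and apply Eq.~\eqref{lower}, with $\epsilon/R$ in place of $\epsilon$ and $r_2=r/R$. The result is
\[
I(\epsilon)\ge I_r+\pi\rho\ln(1-R^{-2})-o(1).
\]
Letting $R\to\infty$ proves the claim, since $I_r\ge I(\epsilon)$.

Given $a^0$, set $\psi_m=\sqrt{\nu_m}e^{im\varphi_{a^0}}$ on $D_{2r}$. In each $B_r(a_j^0)$ place a rescaled minimizer for $I(\epsilon/r)$, conjugated if $\kappa_j=-1$ and rotated in spin to match. The two spin angles differ by $O(r)$, and we interpolate linearly between them. By Eq.~\eqref{Wrel} the energy is $NI_r+\rho W(a^0)+o_r(1)$, and $\limsup\Delta(\Psi,a^0)\le Cr$.

Letting $r\to0$ slowly with $\epsilon$ gives Eq.~\eqref{rest}. A sufficiently short Neumann heat flow makes the state $H^2$ while preserving Eq.~\eqref{rest}. For a regular polygon of equal charges, rotated copies of one core give a symmetric state.

\end{document}
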